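\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cM}{\mathcal{M}}

\title{Finite relatedness of words is undecidable}
\author{Claude}
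\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite semigroup is finitely related if finitely many relations suffice to distinguish its term functions from all other operations. We show that no algorithm decides whether a finite semigroup is finitely related. More precisely, the problem is $\Sigma^0_2$-complete, even for the nilpotent monoids $M(\bw)$ formed by the factors of a single word $\bw$. Thus neither the finitely related nor the non-finitely related words can be effectively listed. We also construct two finitely related monoids whose direct product is non-finitely related, which solves a problem of Glasson. Both results come from a family of interlocking patterns, called rope words, that turns colouring problems into questions of finite relatedness.
\end{abstract}
\maketitle

\section{Introduction}

Every non-empty word in the letters $x_1,\dots,x_n$ can be evaluated in a semigroup $\bS$, and the operations $S^n\to S$ that arise in this way are the \emph{term functions} of $\bS$. When $\bS$ is finite, they are exactly the operations that preserve every subsemigroup of every finite power of $\bS$. If finitely many of these relations already single out the term functions, then $\bS$ is called \emph{finitely related}, or of \emph{finite degree}. The basic problem of the subject is to say which finite semigroups have this property.

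Many familiar classes have it. Davey, Jackson, Pitkethly and Szab\'o \cite{DJPS} proved this for commutative and for nilpotent semigroups, Aichinger, Mayr and McKenzie \cite{AMM} for groups, Mayr \cite{Mayr} for Clifford semigroups, and Dolinka \cite{Dolinka} for bands. The first semigroup found to lack it was the six-element Brandt monoid \cite{Mayr}. Steindl \cite{Steindl} then showed that every finite $4$-nilpotent monoid is finitely related and that some $5$-nilpotent monoid is not.

Glasson \cite{Glasson} took up the problem for nilpotent monoids built from words, which have long been a source of examples for the finite basis problem \cite{JS,Perkins}. Using chain, crown and maelstrom words, he showed that $M(abab)$, $M(abba)$ and many similar monoids are non-finitely related. He also found two non-finitely related monoids with a finitely related direct product, and left open whether a direct product of two finitely related semigroups can be non-finitely related \cite[Section~4]{Glasson}. (This question is also raised in \cite{Steindl}; for general algebras there are examples in \cite{DJPS}.) O.~Sapir \cite{Sapir} turned Glasson's method into a general sufficient condition and added a further pattern to the list.

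For arbitrary finite algebras, Moore \cite{Moore} proved that finite relatedness is undecidable. From a Minsky machine he builds an algebra with nine specially designed operations which is finitely related if and only if the machine halts. His construction gives no information about semigroups, and it leaves open the possibility that the finitely related algebras can be effectively listed.

We show that the problem for a single word is already as hard as the problem for all finite algebras, and we determine its exact complexity. Our results are the following.
\begin{itemize}
\item It is undecidable whether a finite semigroup is finitely related. The problem is $\Sigma^0_2$-complete, even for the monoids $M(\bw)$ (Theorem~\ref{thm_main}).
\item Neither the finitely related nor the non-finitely related monoids $M(\bw)$ are recursively enumerable, and the arity of the relations needed in the finitely related case has no computable bound (Corollary~\ref{cor_nobound}).
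\item There are two finitely related semigroups whose direct product is non-finitely related (Theorem~\ref{thm_product}).
\item No algorithm decides, given two finitely related semigroups, whether their direct product is finitely related (Corollary~\ref{cor_productundecidable}).
\end{itemize}
As far as we know, $\Sigma^0_2$-completeness is new even for arbitrary finite algebras.

The negative results in \cite{Glasson,Sapir,Steindl} rest on arbitrarily large patterns of letters that no word realises, although every small part of the pattern is realised. We use the same idea. The difficulty is to build a monoid in which \emph{all} such obstructions are known. We arrange that the identities of our monoid conceal one bit of information at certain pairs of letters, and that they conceal it only while the surrounding bits obey a prescribed finite list of constraints. The monoid is then finitely related exactly when the corresponding colouring problem has finitely many minimal obstructions (Theorem~\ref{thm_transfer}). In the last section we make those obstructions spell out the computations of a machine. That step is modelled on the proof by Gaifman, Mairson, Sagiv and Vardi \cite{GMSV} that boundedness of Datalog programs is undecidable.

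\section{Preliminaries}

\subsection{Words}
Letters are taken from a fixed countably infinite set, and words may be empty. The \emph{content} $c(\bw)$ of a word $\bw$ is the set of its letters. When we count the letters of a word, we count the elements of its content. The \emph{restriction} $\bw[Y]$ is obtained by deleting all letters outside $Y$, and we write $\bw[x,y]$ for $\bw[\{x,y\}]$. A \emph{factor} is a contiguous subword, and a \emph{renaming} is the image of a word under a permutation of the letters. A word is \emph{$k$-limited} if no letter occurs in it more than $k$ times.

The following elementary fact is also behind the positive results in \cite{Glasson,Steindl}. In both parts $x=y$ is allowed.

\begin{lemma}\label{lemma_glue}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\bu[x,y]=\bv[x,y]$ for all letters $x,y$, then $\bu=\bv$.
\item Let $X$ be a finite set of letters and $n\geq 3$. For each $Y\subseteq X$ with $|Y|\leq n$ let $\bu_Y$ be a word with content $Y$, and suppose that $\bu_Y[x,y]=\bu_Z[x,y]$ whenever $x,y\in Y\cap Z$. Then there is a word $\bu$ with content $X$ such that $\bu[Y]=\bu_Y$ for all these $Y$.
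\end{enumerate}
\end{lemma}
\begin{proof}
The relative order of the $i$-th occurrence of $x$ and the $j$-th occurrence of $y$ can be read from the restriction to $\{x,y\}$. This gives (i). In (ii), the words $\bu_{\{x,y\}}$ define a relation ``comes before'' on the set of all occurrences of letters of $X$. It is a linear order on the occurrences of any three letters, so it is a linear order. Listing the occurrences in this order gives $\bu$, and $\bu[Y]=\bu_Y$ by~(i).
\end{proof}

Monoids are regarded as semigroups, so terms are non-empty words. We do allow the empty word in identities, where it takes the value $1$. If a monoid satisfies $\bu\approx\bv$, then it satisfies $\bu[Y]\approx\bv[Y]$ for every $Y$. A word $\bu$ is an \emph{isoterm} for a monoid if the monoid satisfies $\bu\approx\bv$ only when $\bv=\bu$.

For a word $\bw$, the monoid $M(\bw)$ consists of the factors of $\bw$, including the empty word $1$, together with a zero. The product of two factors is their concatenation if that is a factor of $\bw$, and is $0$ otherwise. Every factor $\bu$ of $\bw$ is an isoterm for $M(\bw)$, as one sees by sending each letter of $\bu$ to itself and all other letters to $0$.

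\subsection{Finitely related nilpotent monoids}
Let $\bS$ be a finite semigroup. Call an operation $f:S^n\to S$ \emph{$N$-local} if on every set of at most $N$ points of $S^n$ it agrees with some term function. The subsemigroup of $\bS^N$ generated by $n$ elements consists of the values of the $n$-ary terms at those elements. Hence $f$ is $N$-local if and only if it preserves all compatible relations of arity at most $N$. It follows that
\begin{equation}\label{eqn_local}
\begin{gathered}
\text{$\bS$ is finitely related if and only if, for some $N$,}\\
\text{every $N$-local operation on $S$ is a term function.}
\end{gathered}
\end{equation}
The same holds for any finite algebra. We will also use the following result.

\begin{theorem}[{\cite[Theorem 2.11]{DJPS}}]\label{thm_variety}
Let $\mathbf{A}$ and $\mathbf{B}$ be finite algebras that generate the same variety. Then $\mathbf{A}$ is finitely related if and only if $\mathbf{B}$ is.
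\end{theorem}

Let $d\geq2$. A monoid with a zero $0\neq1$ is \emph{$d$-nilpotent} if every product of $d$ elements different from $1$ equals $0$. The monoid $M(\bw)$ is $d$-nilpotent whenever $d$ exceeds the length of $\bw$. For nilpotent monoids, the identifications of variables used in \cite{DJPS,Glasson} can be replaced by deletions.

\begin{definition}
Let $\bS$ be a monoid and $X$ a finite set of letters. An \emph{$\ell$-system} for $\bS$ on $X$ is a family of words $\bw_Y$, indexed by the sets $Y\subseteq X$ with $|Y|\leq\ell$, such that $c(\bw_Y)=Y$ and
\[
\bS\models\bw_Z[Y]\approx\bw_Y\quad\text{whenever }Y\subseteq Z.
\]
A word $\bu$ \emph{realises} the system if $c(\bu)=X$ and $\bS\models\bu[Y]\approx\bw_Y$ for every index $Y$.
\end{definition}

Suppose that $\bS$ is $d$-nilpotent. An identity whose two sides have the same content holds in $\bS$ as soon as all its restrictions to at most $d$ letters hold. So when $\ell\geq d$, a word $\bu$ with content $X$ realises an $\ell$-system as soon as $\bS\models\bu[Y]\approx\bw_Y$ for all $|Y|\leq d$.

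\begin{prop}\label{prop_systems}
A finite $d$-nilpotent monoid $\bS$ is finitely related if and only if there is $\ell\geq d$ such that every $\ell$-system for $\bS$ is realised by a word.
\end{prop}
\begin{proof}
The \emph{support} of $a\in S^n$ is $\{x_i\mid a_i\neq1\}$. Let $e_i\in S^n$ have $0$ in position $i$ and $1$ elsewhere. A term takes the value $0$ at $e_i$ if it contains $x_i$, and $1$ otherwise.

Suppose that every $N$-local operation is a term function, and let $(\bw_Y)$ be an $Nd$-system on $X=\{x_1,\dots,x_n\}$. If the support $Y$ of $a\in S^n$ has at most $d$ elements, put $f(a)=\bw_Y(a)$. Otherwise put $f(a)=0$. Given $N$ points, let $Z$ be the union of those of their supports that have at most $d$ elements. Then the term $\bw_Z\prod_{x\in X\setminus Z}x$ agrees with $f$ at all $N$ points. So $f$ is $N$-local, and is therefore induced by a term $\bu$. Since $f(e_i)=0$ for all $i$, we have $c(\bu)=X$. If $|Y|\leq d$, then $\bu$ and $\bw_Y$ agree at all points with support contained in $Y$. Thus $\bu$ realises the system.

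Conversely, suppose that every $\ell$-system is realised, where $\ell\geq d$. Put $N=|S|^\ell$, so that $N\geq d+1\geq3$. Let $f:S^n\to S$ be $N$-local, and put $X=\{x_i\mid f(e_i)=0\}$. Every term function restricts to a monoid homomorphism $\{0,1\}^n\to\{0,1\}$, and hence so does $f$. Therefore $f(b)=1$, where $b=\prod_{x_i\notin X}e_i$. A term that agrees with $f$ at $b$ contains only letters from $X$. In particular $X\neq\varnothing$.

For $Y\subseteq X$ with $|Y|\leq\ell$, choose a term that agrees with $f$ at all points with support contained in $Y$, and let $\bw_Y$ be its restriction to $Y$. These words form an $\ell$-system on $X$. Let $\bu$ realise it. We claim that $\bu$ induces $f$. Take $a\in S^n$, and let $Y$ be the intersection of its support with $X$. If $|Y|\geq d$, choose a term that agrees with $f$ at $a$ and at $d$ of the points $e_i$ with $x_i\in Y$. This term contains $d$ letters of $Y$, so $f(a)=0=\bu(a)$. If $|Y|<d$, let $a'$ agree with $a$ on $X$ and equal $1$ elsewhere. A term that agrees with $f$ at $a$, $a'$ and $b$ shows that $f(a)=f(a')$. Hence $f(a)=\bw_Y(a')=\bu(a')=\bu(a)$.
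\end{proof}

\section{Rope words}

Throughout this section and the next, $k\geq3$ is a fixed integer.

\subsection{Frames and their colourings}
Two distinct letters \emph{overlap} in a word if each of them occurs somewhere between two occurrences of the other.

\begin{definition}
A \emph{frame} is a word in which every letter occurs exactly $k$ times, the first two occurrences of every letter are adjacent, and any two distinct letters overlap. A \emph{colouring} of a frame $\bff$ is a map $c(\bff)\to\{0,1\}$.
\end{definition}

Restrictions of frames are frames. Conversely, a word is a frame if all its restrictions to at most two letters are frames.

\begin{definition}
A \emph{rule} is a finite set $\Phi$ of non-empty coloured frames. A colouring of a frame is \emph{admissible} for $\Phi$ if no restriction of the coloured frame is a renaming of a member of $\Phi$. A frame is \emph{colourable} if it has an admissible colouring. It is \emph{critical} if it is not colourable but all its proper restrictions are. The rule $\Phi$ is \emph{bounded} if there is a bound on the number of letters in a critical frame.
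\end{definition}

Admissibility passes to restrictions, and a frame that is not colourable has a critical restriction. We now fix a rule $\Phi$. Let $r\geq3$ be least such that every member of $\Phi$ has at most $r$ letters, and put
\[
m=2r+2.
\]

\subsection{Strands and twists}
We will record the colour of a letter by splitting the letter in two. For $\varepsilon\in\{0,1\}$ let
\[
\bh_\varepsilon(x,y)=(xy)^{1+\varepsilon}\,yx\,(xy)^{k-2-\varepsilon}.
\]
Distinct letters $x,y$ are \emph{twisted} in a word $\bw$ if $\bw[x,y]$ is one of the four distinct words $\bh_\varepsilon(x,y)$, $\bh_\varepsilon(y,x)$. They are \emph{parallel} in $\bw$ if $\bw[x,y]$ is $(xy)^k$ or $(yx)^k$. These two cases exclude each other. In both cases $x$ and $y$ overlap, and in neither is $\bw[x,y]$ a frame, since it does not begin with the square of a letter.

A \emph{strand} is a non-empty word with no repeated letter.

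\begin{definition}\label{defn_rope}
Let $\bff$ be a non-empty frame, let $D\subseteq c(\bff)$, and let $\beta$ be a colouring of $\bff[D]$. Choose strands $\bp_s$ for $s\in c(\bff)$ and $\bq_s$ for $s\in D$, with pairwise disjoint contents. The corresponding \emph{rope word} is obtained from $\bff$ as follows:
\begin{itemize}
\item if $s\notin D$, replace every occurrence of $s$ by $\bp_s$;
\item if $s\in D$, replace the $(2+\beta(s))$-th occurrence of $s$ by $\bq_s\bp_s$, and every other occurrence of $s$ by $\bp_s\bq_s$.
\end{itemize}
The letters in $D$ are \emph{doubled}, and for $s\in D$ the pair $(\bp_s,\bq_s)$ is a \emph{twist} of colour $\beta(s)$. The rope word is \emph{admissible} if $\beta$ is an admissible colouring of $\bff[D]$.
\end{definition}

For example, let $k=3$ and $\bff=ssttst$. Put the twist $(x,y)$ at $s$ and the single strand $ab$ at $t$. The colours $0$ and $1$ give, respectively,
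\[
xy\cdot yx\cdot ab\cdot ab\cdot xy\cdot ab\qquad\text{and}\qquad xy\cdot xy\cdot ab\cdot ab\cdot yx\cdot ab.
\]

For distinct letters $x,y$ of a rope word $\bg$ there are three possibilities, up to exchanging $x$ and $y$.
\begin{enumerate}[label=(R\arabic*)]
\item If $x$ precedes $y$ in a strand, then $\bg[x,y]=(xy)^k$.
\item If $x$ lies in $\bp_s$ and $y$ in $\bq_s$, then $\bg[x,y]=\bh_{\beta(s)}(x,y)$.
\item If $x$ and $y$ come from distinct letters $s$ and $t$ of $\bff$, then $\bg[x,y]$ is the frame $\bff[s,t]$ with $s,t$ renamed as $x,y$.
\end{enumerate}
Thus $\bg$ determines its strands, its twists and their colours, and, up to renaming, its frame. Every letter of $\bg$ occurs exactly $k$ times, and any two distinct letters overlap. A non-empty restriction of an admissible rope word is again an admissible rope word. (If exactly one strand of a twist disappears, the corresponding letter of the frame ceases to be doubled.)

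Two rope words are \emph{similar} if they have the same content, the same twisted pairs, and the same restrictions to all other pairs of letters. By (R1)--(R3), this says that one is obtained from the other by changing the colours of some twists and exchanging the two strands of some twists.

Admissible rope words can be recognised from their small restrictions.

\begin{lemma}\label{lemma_ropelocal}
Let $\bu$ be a non-empty word. If every non-empty restriction of $\bu$ to at most $2r$ letters is an admissible rope word, then so is $\bu$.
\end{lemma}
\begin{proof}
Looking at three letters at a time, we see that ``equal or parallel'' and ``equal, parallel or twisted'' are equivalence relations on $c(\bu)$. Call their classes small and large, respectively. No three letters are pairwise twisted, so each large class consists of one or two small classes. Turn each small class into a strand by listing its letters in order of first occurrence, and mark one letter in each strand.

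If a large class consists of one strand, with marked letter $s$, call this strand $\bp_s$. If it consists of two strands, name their marked letters $s,s'$ so that $\bu[s,s']=\bh_\varepsilon(s,s')$ for some $\varepsilon$. Call these strands $\bp_s,\bq_s$ respectively, and put $\beta(s)=\varepsilon$. Let $\bff$ be the restriction of $\bu$ to the letters $s$, one from each large class. By (R1)--(R3), its restrictions to at most two letters are frames, so $\bff$ is a frame. These data define a rope word $\bg$.

Given $x,y\in c(\bu)$, let $Y$ consist of $x$, $y$ and the marked letters in their large classes. Then $|Y|\leq6\leq2r$, so $\bu[Y]$ is a rope word. By (R1)--(R3), it has the same frame, strands, twists and colours as $\bg[Y]$. Hence $\bu[x,y]=\bg[x,y]$, and so $\bu=\bg$ by Lemma~\ref{lemma_glue}. Finally, if a renaming of a member of $\Phi$ appeared on a set $D'$ of doubled letters, then the restriction of $\bu$ to the at most $2r$ letters $s,s'$ with $s\in D'$ would not be admissible.
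\end{proof}

\subsection{Cells and rigid words}

\begin{definition}
A \emph{cell} of a $k$-limited word $\bw$ is a factor of $\bw$ that is an admissible rope word. A pair of letters is \emph{loose} in $\bw$ if it is twisted and lies in a cell of $\bw$. A word is \emph{rigid} if it is $k$-limited and has no loose pair.
\end{definition}

A letter of a cell occurs $k$ times in the cell, and so occurs nowhere else in $\bw$. Write $O(x)$ for the set consisting of $x$ and the letters that overlap $x$ in $\bw$. Since the letters of a rope word overlap one another,
\begin{equation}\label{eqn_cell}
\text{if $x$ lies in a cell of $\bw$, then that cell is $\bw[O(x)]$.}
\end{equation}
In particular, distinct cells have disjoint contents. If $\bg$ is a cell of $\bw$ and $\bg[Y]$ is non-empty, then $\bg[Y]$ is a cell of $\bw[Y]$.

\begin{lemma}\label{lemma_witness}
Let $x,y$ be distinct letters of a $k$-limited word $\bw$. The following are equivalent:
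\begin{enumerate}[label=(\roman*)]
\item $\{x,y\}$ is not loose in $\bw$;
\item there is a set $Y$ with $\{x,y\}\subseteq Y\subseteq c(\bw)$ and $|Y|\leq m$ such that $\bw[Y]$ is rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
A loose pair remains loose in every restriction that contains it, so (ii) implies (i). Assume (i). If $x$ and $y$ are not twisted, take $Y=\{x,y\}$. Suppose that they are twisted. Then $y\in O(x)$, and by \eqref{eqn_cell} the letter $x$ lies in no cell of $\bw$.

We first find a set $Y\supseteq\{x,y\}$ of at most $m$ letters of $\bw$ such that $x$ lies in no cell of $\bw[Y]$. If $\bw[O(x)]$ is not an admissible rope word, then by Lemma~\ref{lemma_ropelocal} there is a non-empty $Y'\subseteq O(x)$ with $|Y'|\leq2r$ such that $\bw[Y']$ is not one either. Put $Y=Y'\cup\{x,y\}$. If $\bw[O(x)]$ is an admissible rope word, then it is not a factor of $\bw$. So some letter $t\notin O(x)$ occurs between occurrences of letters $z,z'\in O(x)$, and we put $Y=\{x,y,z,z',t\}$. In both cases $\bw[Y\cap O(x)]$ is not a cell of $\bw[Y]$, so $Y$ has the required property by \eqref{eqn_cell}.

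Now take $Y$ minimal with this property. We show that no cell of $\bw[Y]$ has more than one letter, which implies that $\bw[Y]$ is rigid. Suppose that $\bw[Y]=\ba\bg\bb$, where $\bg$ is a cell with at least two letters. Since $x$ is not in $\bg$, no letter of $\bg$ belongs to $O(x)$. Choose $z\in c(\bg)$, so that $z\neq x,y$, and put $Y'=Y\setminus\{z\}$. By minimality, $x$ lies in a cell $\bg'$ of
\[
\bw[Y']=\ba\cdot\bg[Y']\cdot\bb.
\]
The word $\bg[Y']$ is non-empty, and it has no letter in common with $\bg'$ because $c(\bg')\subseteq O(x)$. So $\bg'$ is a factor of $\ba$ or of $\bb$. But then $\bg'$ is a cell of $\bw[Y]$ containing $x$, a contradiction.
\end{proof}

\section{Nilpotent monoids built from rules}

\begin{construction}\label{construction_word}
Up to renaming, there are finitely many rigid words with at most $m$ letters. Choose one copy of each, so that the copies have pairwise disjoint contents, and let $\bw_\Phi$ be their product in any order.
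\end{construction}

Rigidity can be checked by a finite search, so $\bw_\Phi$ can be computed from $k$ and $\Phi$. The letters of a cell overlap one another, so every cell of $\bw_\Phi$ lies inside one of the chosen copies. Hence $\bw_\Phi$ is itself rigid.

\subsection{The identities of $M(\bw_\Phi)$}
By construction, every rigid word with at most $m$ letters is an isoterm for $M(\bw_\Phi)$. In particular, $x^j$ is an isoterm for $0\leq j\leq k$. On the other hand, if $x$ occurs more than $k$ times in $\bu$, then
\begin{equation}\label{eqn_heavy}
M(\bw_\Phi)\models\bu\approx\bu[c(\bu)\setminus\{x\}]\cdot x^{k+1},
\end{equation}
because both sides take the value $0$ unless $x$ is sent to $1$. It remains to describe the identities between $k$-limited words.

A \emph{retwisting} of a $k$-limited word $\bu$ is a word obtained by replacing some (possibly none) of the cells of $\bu$ by similar admissible rope words. Retwisting does not change the restriction of $\bu$ to any pair that is not loose.

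\begin{prop}\label{prop_identities}
Let $\bu$ be a $k$-limited word and $\bv$ any word. Then $M(\bw_\Phi)\models\bu\approx\bv$ if and only if $\bv$ is a retwisting of $\bu$.
\end{prop}
\begin{proof}
For the `if' part it suffices to show that $M(\bw_\Phi)\models\bg\approx\bg'$ for similar admissible rope words $\bg,\bg'$. Let $\theta:c(\bg)\to M(\bw_\Phi)$ be an assignment. We may assume that no letter is sent to $0$. Let $Y$ be the set of letters not sent to $1$. If $Y$ contains no twisted pair, then $\bg[Y]=\bg'[Y]$ by Lemma~\ref{lemma_glue}, and so $\theta(\bg)=\theta(\bg')$.

Suppose that $Y$ contains a twisted pair, so that $\bg[Y]$ is an admissible rope word with a twist. If $\theta(\bg)\neq0$, then $\theta(\bg[Y])$ is a factor of the $k$-limited word $\bw_\Phi$. Each letter of $Y$ occurs $k$ times in $\bg[Y]$, so the words $\theta(x)$ with $x\in Y$ are strands with pairwise disjoint contents. Therefore $\theta(\bg[Y])$ is a rope word with the same frame, doubled letters and colours as $\bg[Y]$. It is thus a cell of $\bw_\Phi$ with a twist, although $\bw_\Phi$ is rigid. Hence $\theta(\bg)=0$, and in the same way $\theta(\bg')=0$.

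Conversely, suppose that $M(\bw_\Phi)\models\bu\approx\bv$. Restricting to single letters shows that each letter occurs equally often in $\bu$ and $\bv$. So $\bv$ is $k$-limited, and the two words play symmetric roles. If $x,y$ are not twisted in $\bu$, then $\bu[x,y]$ is rigid and so equals $\bv[x,y]$. Hence $\bu$ and $\bv$ have the same twisted pairs and the same restrictions to all other pairs. In particular, the sets $O(x)$ are the same for both words.

If $\{x,y\}$ is not loose in $\bu$, take $Y$ as in Lemma~\ref{lemma_witness}. Then $\bu[Y]$ is an isoterm, so $\bv[Y]=\bu[Y]$. It follows that $\bv[x,y]=\bu[x,y]$ and, by the same lemma, that $\{x,y\}$ is not loose in $\bv$. Thus $\bu$ and $\bv$ have the same loose pairs and agree on all other pairs.

Let $\bg$ be a cell of $\bu$ that contains a loose pair $\{x,y\}$. By \eqref{eqn_cell}, we have $\bg=\bu[O(x)]$, and $\bg'=\bv[O(x)]$ is a cell of $\bv$. By what we have shown, $\bg'$ is similar to $\bg$. Replace every such $\bg$ by $\bg'$. The resulting retwisting of $\bu$ agrees with $\bv$ on every pair of letters, so it equals $\bv$.
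\end{proof}

\subsection{Finite relatedness of $M(\bw_\Phi)$}
The next theorem is the source of all our results.

\begin{theorem}\label{thm_transfer}
The monoid $M(\bw_\Phi)$ is finitely related if and only if the rule $\Phi$ is bounded.
\end{theorem}

We prove the two directions as separate lemmas. In both, $\approx$ refers to $M(\bw_\Phi)$, and $d$ is one more than the length of $\bw_\Phi$. A strand with $m$ letters is rigid, so $d>m$.

\begin{lemma}
If $\Phi$ is not bounded, then $M(\bw_\Phi)$ is non-finitely related.
\end{lemma}
\begin{proof}
Let $\ell\geq d$, and choose a critical frame $\bff$ with more than $\ell$ letters. Take a new letter $s'$ for each $s\in c(\bff)$, and let $X=\{s,s'\mid s\in c(\bff)\}$. Let $Y\subseteq X$ with $1\leq|Y|\leq\ell$, and let $\overline{Y}$ be the set of all $s\in c(\bff)$ such that $s\in Y$ or $s'\in Y$. Then $\bff[\overline Y]$ is a proper restriction of $\bff$, so we may choose an admissible colouring of it. Form the rope word with this coloured frame and with the twist $(s,s')$ at every letter $s$. Let $\bw_Y$ be its restriction to $Y$, and let $\bw_\varnothing$ be empty.

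If $\varnothing\neq Y\subseteq Z$, then $\bw_Z[Y]$ and $\bw_Y$ are similar admissible rope words. By Proposition~\ref{prop_identities}, the words $\bw_Y$ form an $\ell$-system.

Suppose that $\bu$ realises this system. By Proposition~\ref{prop_identities}, for $1\leq|Y|\leq2r$ the word $\bu[Y]$ is an admissible rope word similar to $\bw_Y$. By Lemma~\ref{lemma_ropelocal}, $\bu$ is an admissible rope word. Its restrictions to pairs show that its frame is $\bff$ and that every letter of $\bff$ is doubled. So $\bff$ is colourable, a contradiction. As $\ell\geq d$ was arbitrary, Proposition~\ref{prop_systems} completes the proof.
\end{proof}

\begin{lemma}
If $\Phi$ is bounded, then $M(\bw_\Phi)$ is finitely related.
\end{lemma}
\begin{proof}
Choose $b\geq2$ such that every critical frame has at most $b$ letters, and put $\ell=\max(2b,3md^2)$. Let $(\bw_Y)$ be an $\ell$-system on $X$. By Proposition~\ref{prop_systems}, it suffices to realise it. All sets used as indices below are subsets of $X$ with at most $\ell$ elements.

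\smallskip
\emph{Step 1: reduction to $k$-limited words.}
The words $x^j$ with $j\leq k$ are isoterms. So a letter $x\in X$ either occurs the same number $j\leq k$ of times in every $\bw_Y$ with $x\in Y$, or occurs more than $k$ times in all of them. Let $X'$ be the set of letters of the first kind. If $\bu$ realises the part of the system indexed by subsets of $X'$, then $\bu\prod_{x\in X\setminus X'}x^{k+1}$ realises the whole system, by \eqref{eqn_heavy}. We may therefore assume that every $\bw_Y$ is $k$-limited.

By Proposition~\ref{prop_identities}, if $Y\subseteq Z$ then $\bw_Z[Y]$ and $\bw_Y$ are retwistings of each other. They are equal if either is rigid. Whether two letters $x,y$ are twisted, parallel or overlapping in $\bw_Z$ does not depend on the choice of $Z\supseteq\{x,y\}$, so we use these terms without mentioning $Z$.

\smallskip
\emph{Step 2: pinned and free pairs.}
Call a pair $\{x,y\}$ of distinct letters \emph{pinned} if there is a set $T\supseteq\{x,y\}$ with $|T|\leq m$ such that $\bw_T$ is rigid. Fix such a set $T(x,y)$ for each pinned pair. Call all other pairs \emph{free}. We need three facts.
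\begin{enumerate}[label=(\alph*)]
\item If $\{x,y\}$ is pinned and $Z\supseteq T(x,y)$, then $\{x,y\}$ is not loose in $\bw_Z$, and $\bw_Z[x,y]=\bw_{T(x,y)}[x,y]$.
\item If $\{x,y\}$ is free, then it is loose in $\bw_Z$ for every $Z\supseteq\{x,y\}$.
\item If $\{x,y\}$ is free, $\{x',y'\}$ is twisted, and $x'$ equals or overlaps $x$, then $\{x',y'\}$ is free.
\end{enumerate}
Facts (a) and (b) follow from Lemma~\ref{lemma_witness} and the last paragraph of Step~1. For (c), suppose that $\{x',y'\}$ is pinned, and let $Z=\{x,y\}\cup T(x',y')$. By (b), $x$ lies in a cell of $\bw_Z$. By \eqref{eqn_cell}, this cell contains $x'$, and therefore $y'$. So $\{x',y'\}$ is loose in $\bw_Z$, contrary to (a).

\smallskip
\emph{Step 3: assembling the frames.}
Let $L$ be the set of letters that belong to a free pair. For each $x\in L$ choose $x^*$ such that $\{x,x^*\}$ is free. By (b), if $x,x^*\in Z$ then $x$ lies in a twist of a cell of $\bw_Z$. If also $y,y^*\in Z$, then $x$ and $y$ lie in the same cell exactly when they are equal or overlap. They lie in the same twist exactly when they are equal, parallel or twisted. Taking $Z=\{x,y,z,x^*,y^*,z^*\}$, we see that both
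\[
\text{``equal or overlapping''}\qquad\text{and}\qquad\text{``equal, parallel or twisted''}
\]
are equivalence relations on $L$. Call their classes \emph{clusters} and \emph{bundles}, respectively. Each bundle is contained in a cluster, and $x^*$ lies in the bundle of $x$. Choose a representative from each bundle, and let $R_C$ be the set of representatives in the cluster $C$.

The set $R_C$ contains no twisted pair, so $\bw_Y$ is rigid for all indices $Y\subseteq R_C$. By Lemma~\ref{lemma_glue}, there is a word $\bff_C$ with content $R_C$ such that $\bff_C[Y]=\bw_Y=\bw_Z[Y]$ whenever $Y\subseteq R_C\cap Z$.

Call an index $Z$ \emph{saturated} if, for every bundle that meets $Z$, both its representative $s$ and the letter $s^*$ belong to $Z$.
\begin{enumerate}[label=(\alph*),start=4]
\item Let $Z$ be saturated and let $C$ be a cluster that meets $Z$. Then $C\cap Z$ lies in a single cell $\bg$ of $\bw_Z$. The sets of letters of the twists of $\bg$ are the non-empty sets $B\cap Z$, where $B$ is a bundle in $C$. If each twist is named after its representative, then the restriction of the frame of $\bg$ to its doubled letters is $\bff_C[R_C\cap Z]$.
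\end{enumerate}
To prove (d), take $s\in R_C\cap Z$. The pair $\{s,s^*\}$ is loose in $\bw_Z$, so it lies in a cell $\bg$. By \eqref{eqn_cell}, $\bg$ contains all of $C\cap Z$. Every $t\in R_C\cap Z$ lies in a twist of $\bg$, because it is twisted with $t^*\in C\cap Z$. By (R1)--(R3), this twist contains all the letters of $Z$ from the bundle of $t$. Conversely, every twisted pair in $\bg$ is free by (c). So every letter in a twist of $\bg$ belongs to $L$, and hence to $C$. Letters in the same twist are equal, parallel or twisted, so they belong to the same bundle. This identifies the twists of $\bg$, and the last assertion of (d) follows from $\bw_Z[R_C\cap Z]=\bff_C[R_C\cap Z]$.

Let $Y\subseteq R_C$ with $1\leq|Y|\leq b$. The set $\{s,s^*\mid s\in Y\}$ is saturated and cells are admissible, so (d) shows that $\bff_C[Y]$ is a colourable frame. Since $b\geq2$, the word $\bff_C$ is a frame. By the choice of $b$ it has no critical restriction, so it is colourable. Fix an admissible colouring of each $\bff_C$, and write $\beta(s)$ for the colour of the representative $s$.

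\smallskip
\emph{Step 4: the realising word.}
We prescribe a word $\bv_{\{x,y\}}$ for each pair of distinct letters. If the pair is pinned, put
\[
\bv_{\{x,y\}}=\bw_{T(x,y)}[x,y].
\]
If it is free, then it lies in a bundle, with representative $s$ say. In $\bw_{\{x,y,s\}}$ the letters $x,y$ lie in opposite strands of a twist that also contains $s$. So exactly one of them, say $x$, is equal or parallel to $s$. Put
\[
\bv_{\{x,y\}}=\bh_{\beta(s)}(x,y).
\]

Let $Y\subseteq X$ with $|Y|\leq d$. Adding to $Y$ the sets $T(x,y)$ for all pinned pairs in $Y$ gives a set with at most $md^2$ elements. Adding $s$ and $s^*$ for the representative $s$ of every bundle that meets this set gives a saturated set $Z$ with $|Z|\leq3md^2\leq\ell$.

For each cluster $C$ that meets $Z$, alter the cell of $\bw_Z$ described in (d) as follows. In each twist, put the strand that contains the representative $s$ first, and give the twist the colour $\beta(s)$. The new rope word is admissible, since by (d) its colouring is a restriction of the admissible colouring of $\bff_C$. Letters from distinct clusters do not overlap, so distinct clusters give distinct cells. We thus obtain a retwisting $\bw'_Z$ of $\bw_Z$. Put $\bu_Y=\bw'_Z[Y]$. Then
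\[
\bu_Y\approx\bw_Z[Y]\approx\bw_Y.
\]
Moreover, $\bu_Y[x,y]=\bv_{\{x,y\}}$ for all distinct $x,y\in Y$. For free pairs this follows from (R2). For pinned pairs it follows from (a), since retwisting affects only loose pairs.

By Lemma~\ref{lemma_glue}, there is a word $\bu$ with content $X$ such that $\bu[Y]=\bu_Y\approx\bw_Y$ for all $|Y|\leq d$. This word realises the system.
\end{proof}

This completes the proof of Theorem~\ref{thm_transfer}.

\section{A non-finitely related product of finitely related semigroups}

Taking the direct product of two of our monoids amounts to imposing both rules at once.

\begin{prop}\label{prop_union}
Let $\Phi$ and $\Psi$ be rules for the same $k$. Then $M(\bw_\Phi)\times M(\bw_\Psi)$ and $M(\bw_{\Phi\cup\Psi})$ generate the same variety.
\end{prop}
\begin{proof}
We show that they satisfy the same identities. All three monoids satisfy \eqref{eqn_heavy} and have $x^j$ as an isoterm for $j\leq k$. So an identity holds in one of them if and only if the same letters occur more than $k$ times on both sides and the identity obtained by deleting these letters holds. It therefore suffices to consider $k$-limited words $\bu,\bv$, to which Proposition~\ref{prop_identities} applies.

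A rope word is admissible for $\Phi\cup\Psi$ if and only if it is admissible for both $\Phi$ and $\Psi$. So a retwisting with respect to $\Phi\cup\Psi$ is a retwisting with respect to each of $\Phi$ and $\Psi$. Conversely, suppose that $\bv$ is a retwisting of $\bu$ with respect to each of them. Let $\bg$ be a $\Phi$-cell of $\bu$ that is replaced in $\bv$ by $\bg'\neq\bg$. Then $\bu[x,y]\neq\bv[x,y]$ for some $x,y\in c(\bg)$, so $x$ also lies in a $\Psi$-cell of $\bu$ and in a $\Psi$-cell of $\bv$. By \eqref{eqn_cell}, these cells are $\bg$ and $\bg'$. Hence $\bg$ and $\bg'$ are admissible for $\Phi\cup\Psi$, and $\bv$ is a retwisting of $\bu$ with respect to $\Phi\cup\Psi$.
\end{proof}

We can now solve Glasson's problem.

\begin{theorem}\label{thm_product}
There are words $\bu$ and $\bv$ such that $M(\bu)$ and $M(\bv)$ are finitely related and $M(\bu)\times M(\bv)$ is non-finitely related.
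\end{theorem}
\begin{proof}
Let $k=5$. Make the letters of a frame into a graph by joining $x$ and $y$ when the last two occurrences of $x$ alternate with the last two occurrences of $y$. Restrictions of the frame correspond to induced subgraphs. For $\varepsilon\in\{0,1\}$, let $\Phi_\varepsilon$ consist of the frames on two fixed letters in which these letters are joined, with both letters coloured $\varepsilon$. The constant colouring $1-\varepsilon$ of any frame is admissible for $\Phi_\varepsilon$. So $\Phi_\varepsilon$ has no critical frames, and $M(\bw_{\Phi_\varepsilon})$ is finitely related by Theorem~\ref{thm_transfer}.

A frame is colourable for $\Phi_0\cup\Phi_1$ if and only if its graph is bipartite. For $n\geq3$, the word
\[
x_1^2x_2^2\cdots x_n^2\cdot x_1x_2\cdots x_n\cdot(x_1x_n)(x_2x_1)(x_3x_2)\cdots(x_nx_{n-1})
\]
is a frame whose graph is a cycle of length $n$. It is critical whenever $n$ is odd, so $\Phi_0\cup\Phi_1$ is not bounded. By Theorem~\ref{thm_transfer}, Proposition~\ref{prop_union} and Theorem~\ref{thm_variety}, the product $M(\bw_{\Phi_0})\times M(\bw_{\Phi_1})$ is non-finitely related.
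\end{proof}

\section{Words built from counter machines}

\subsection{Configurations and their codes}
A (non-deterministic) \emph{counter machine} $\cM$ has a finite set $Q$ of states, including distinct states $q_{\mathrm{in}}$ and $q_{\mathrm{fin}}$, and has $\kappa\geq1$ counters. A \emph{configuration} is a tuple $\gamma=(q;n_1,\dots,n_\kappa)$, where $q\in Q$ and the $n_i$ are non-negative integers. Its \emph{label} is
\[
\lambda(\gamma)=(q,\{i\mid n_i=0\}).
\]
The machine has a finite set of \emph{instructions} $(\lambda,q',\delta)$. Here $\lambda$ is a label whose state is not $q_{\mathrm{fin}}$, $q'\in Q$, and $\delta\in\{-1,0,1\}^\kappa$. We write $\gamma\vdash\gamma'$ if there is an instruction $(\lambda(\gamma),q',\delta)$ such that $\gamma'$ has state $q'$ and its counters are obtained by adding $\delta$ to those of $\gamma$. An \emph{accepting run} of length $n$ is a sequence $\gamma_1\vdash\dots\vdash\gamma_n$ in which $\gamma_1=(q_{\mathrm{in}};0,\dots,0)$ and $\gamma_n$ has state $q_{\mathrm{fin}}$.

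Fix a counter machine $\cM$. Number its labels $2,3,\dots,E$, and put
\[
k=E+1+4\kappa.
\]

\begin{definition}
Let $\gamma_1,\dots,\gamma_n$ be any configurations, and let $x_1,\dots,x_n$ be distinct letters. Let $a_t$ be the number of the label of $\gamma_t$. For $1\leq i\leq\kappa$ and $j\geq0$, let $\bz_{i,j}$ be the product, in increasing order of $t$, of those $x_t$ for which the $i$-th counter of $\gamma_t$ equals $j$ or $j-1$. The \emph{code} of $\gamma_1,\dots,\gamma_n$ in these letters is
\[
x_1^{a_1}\cdots x_n^{a_n}\cdot x_1\cdots x_n\cdot\Bigg(\prod_{i=1}^{\kappa}\prod_{j\geq0}\bz_{i,j}^2\Bigg)\cdot x_1^{E-a_1}\cdots x_n^{E-a_n}.
\]
\end{definition}

Each letter occurs $k$ times in a code, and the first two parts of the product ensure that a code is a frame. A restriction of a code is the code of the corresponding subsequence.

Consider the code of two configurations $\gamma,\gamma'$ in letters $x,y$. It has the form
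\[
x^ay^{a'}xy\cdot\bt_1\cdots\bt_\kappa\cdot x^{E-a}y^{E-a'},
\]
where the word $\bt_i$ has length $8$ and depends on the $i$-th counters $n_i$ of $\gamma$ and $n_i'$ of $\gamma'$ as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
n_i'-n_i&\leq-2&-1&0&1&\geq2\\\hline
\bt_i&y^4x^4&y^2(xy)^2x^2&(xy)^4&x^2(xy)^2y^2&x^4y^4
\end{array}
\]
So the code determines the labels $\lambda(x)=\lambda(\gamma)$ and $\lambda(y)=\lambda(\gamma')$, and the truncated differences
\[
\delta_i(x,y)=-\delta_i(y,x)=\max(-2,\min(2,n_i'-n_i)).
\]
Conversely, these data determine the code of $\gamma,\gamma'$ in $x,y$.

Given at most three configurations, list $0$ and their $i$-th counters in increasing order, and shrink every gap larger than $2$ to $2$. This changes neither the labels nor the truncated differences, so by Lemma~\ref{lemma_glue} it does not change the code. Hence every code with at most three letters comes from configurations whose counters are at most $6$. In particular, we can decide whether a word with at most three letters is a code.

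Call a frame \emph{legal} if all its restrictions to at most three letters are codes. In a legal frame $\bff$ with at least two letters, we read $\lambda(x)$ and $\delta_i(x,y)$ from $\bff[x,y]$. The label $\lambda(x)$ does not depend on the choice of $y$, because each $\bff[\{x,y,z\}]$ is a code. The \emph{state} of $x$ is the state in its label. Call $x$ \emph{initial} if its label is $(q_{\mathrm{in}},\{1,\dots,\kappa\})$, and \emph{final} if its state is $q_{\mathrm{fin}}$. For distinct letters $x,y$, where $y$ has state $q'$, write $x\to y$ if
\[
\big(\lambda(x),\,q',\,(\delta_1(x,y),\dots,\delta_\kappa(x,y))\big)
\]
is an instruction. These notions are unchanged in any restriction with at least two letters. Every code is legal, and in the code of $\gamma_1,\dots,\gamma_n$ we have, for $s\neq t$, that $x_s\to x_t$ if and only if $\gamma_s\vdash\gamma_t$.

\subsection{The rules of a machine}

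\begin{construction}\label{construction_machine}
Consider the frames whose letters come from a fixed three-element set. Let $\Phi_\cM$ consist of
\begin{itemize}
\item the frames that are not legal, with all possible colourings;
\item the legal two-letter frames, coloured so that an initial letter has colour $0$;
\item the legal two-letter frames with $x\to y$, coloured so that $x$ has colour $1$ and $y$ has colour $0$.
\end{itemize}
Let $\Psi_\cM$ consist of the legal two-letter frames, coloured so that a final letter has colour $1$.
\end{construction}

Both rules can be computed from $\cM$. A frame with at least two letters is colourable for $\Phi_\cM\cup\Psi_\cM$ if and only if it is legal and has no directed path $x_1\to\dots\to x_j$ from an initial to a final letter. Indeed, along such a path the colour $1$ would be forced on a final letter. If the frame is legal and there is no such path, we give colour $1$ to the letters reachable from initial letters and colour $0$ to the others.

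\begin{lemma}\label{lemma_eachbounded}
The rules $\Phi_\cM$ and $\Psi_\cM$ are both bounded.
\end{lemma}
\begin{proof}
The constant colouring $0$ of any frame is admissible for $\Psi_\cM$. The constant colouring $1$ of any legal frame is admissible for $\Phi_\cM$. A frame that is not legal has a restriction to at most three letters that is not colourable for $\Phi_\cM$. So $\Psi_\cM$ has no critical frames, and those of $\Phi_\cM$ have at most three letters.
\end{proof}

\begin{lemma}\label{lemma_runs}
Consider the rule $\Phi_\cM\cup\Psi_\cM$.
\begin{enumerate}[label=(\roman*)]
\item If there is a critical frame with $n\geq4$ letters, then $\cM$ has an accepting run of length $n$.
\item If $\gamma_1\vdash\dots\vdash\gamma_n$ is an accepting run and no shorter accepting run ends in $\gamma_n$, then the code of $\gamma_1,\dots,\gamma_n$ is critical.
\end{enumerate}
\end{lemma}
\begin{proof}
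(i) Let $\bff$ be critical with $n\geq4$ letters. Its restrictions to at most three letters are colourable, so $\bff$ is legal. Since $\bff$ is not colourable, it has a path $x_1\to\dots\to x_j$ of distinct letters from an initial to a final letter. Here $j\geq2$, as $q_{\mathrm{in}}\neq q_{\mathrm{fin}}$. The restriction of $\bff$ to this path is not colourable, so $j=n$.

We now recover the values of the counters. Fix $i$, put $\delta_i(x,x)=0$, and write $x\preceq y$ if $\delta_i(x,y)\geq0$. On any three letters this relation compares the $i$-th counters of three configurations. It is therefore a total preorder on $c(\bff)$. Let $\nu_i(x)$ be the number of its equivalence classes that lie strictly below $x$.

If $\delta_i(x,y)=0$, then $\nu_i(x)=\nu_i(y)$. If $\delta_i(x,y)=1$, then no letter $z$ lies strictly between $x$ and $y$, because $\bff[\{x,y,z\}]$ is a code and counters are integers. Hence
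\begin{equation}\label{eqn_counter}
\nu_i(y)-\nu_i(x)=\delta_i(x,y)\quad\text{whenever }|\delta_i(x,y)|\leq1.
\end{equation}
The letter $x_1$ is initial. So for every $y$ we have $\delta_i(x_1,y)\geq0$, with equality exactly when $\lambda(y)$ records that the $i$-th counter is zero. Thus $\nu_i(y)=0$ exactly in that case.

Let $\gamma_t$ be the configuration with the state of $x_t$ and with counters $\nu_1(x_t),\dots,\nu_\kappa(x_t)$. We have just shown that $\lambda(\gamma_t)=\lambda(x_t)$. By \eqref{eqn_counter}, the relation $x_t\to x_{t+1}$ gives $\gamma_t\vdash\gamma_{t+1}$. So $\gamma_1,\dots,\gamma_n$ is an accepting run.

(ii) Write the code in the letters $x_1,\dots,x_n$. It contains the path $x_1\to\dots\to x_n$, so it is not colourable. Since the run cannot be shortened, $x_1$ is the only initial letter, and $x_s\to x_t$ implies $t\leq s+1$. No instruction applies in state $q_{\mathrm{fin}}$, so $x_n$ is the only final letter. Hence every path from an initial to a final letter uses all the letters, and every proper restriction with at least two letters is colourable. Frames with at most one letter are legal, and so are colourable too.
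\end{proof}

\subsection{Undecidability}
Let $\varphi_0,\varphi_1,\dots$ be a standard enumeration of the partial recursive functions. A set is $\Sigma^0_2$ if it has the form $\{e\mid\exists N\,\forall n\;P(e,N,n)\}$ with $P$ decidable. It is \emph{$\Sigma^0_2$-complete} if, in addition, every $\Sigma^0_2$ set is many-one reducible to it. We use two classical facts.
\begin{itemize}
\item The set $\mathrm{Fin}$ of all $e$ such that $\varphi_e$ has finite domain is $\Sigma^0_2$-complete \cite[Chapter~IV]{Soare}. In particular, neither it nor its complement is recursively enumerable.
\item From $e$ one can compute a deterministic counter program which, started with $n$ in its first counter and $0$ in the others, halts if and only if $\varphi_e(n)$ is defined \cite[Chapter~11]{Minsky}.
\end{itemize}

\begin{prop}\label{prop_reduction}
There is an algorithm that, given $e$, produces words $\bu_e,\bv_e,\bw_e$ such that
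\begin{enumerate}[label=(\roman*)]
\item $M(\bu_e)$ and $M(\bv_e)$ are finitely related;
\item $M(\bu_e)\times M(\bv_e)$ and $M(\bw_e)$ generate the same variety;
\item $M(\bw_e)$ is finitely related if and only if $e\in\mathrm{Fin}$.
\end{enumerate}
\end{prop}
\begin{proof}
Take the counter program for $\varphi_e$, and add a new counter and a new state $q_{\mathrm{in}}$. In state $q_{\mathrm{in}}$ the resulting machine $\cM$ has two choices. It may add $1$ to both the first counter and the new counter and stay in $q_{\mathrm{in}}$, or it may start the program. The program never changes the new counter, and it enters $q_{\mathrm{fin}}$ when it halts.

The machine $\cM$ has exactly one accepting run for each $n$ in the domain of $\varphi_e$, and no others. The run for $n$ has length greater than $n$ and ends with $n$ in the new counter, so no other accepting run ends in the same configuration. If $e\in\mathrm{Fin}$, there are finitely many accepting runs, and $\Phi_\cM\cup\Psi_\cM$ is bounded by Lemma~\ref{lemma_runs}(i). If $e\notin\mathrm{Fin}$, then this rule is not bounded, by Lemma~\ref{lemma_runs}(ii).

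Let $\bu_e$, $\bv_e$ and $\bw_e$ be the words that Construction~\ref{construction_word} assigns to $\Phi_\cM$, $\Psi_\cM$ and $\Phi_\cM\cup\Psi_\cM$. Then (i) follows from Lemma~\ref{lemma_eachbounded} and Theorem~\ref{thm_transfer}, (ii) from Proposition~\ref{prop_union}, and (iii) from Theorem~\ref{thm_transfer}.
\end{proof}

\begin{theorem}\label{thm_main}
Each of the following problems is $\Sigma^0_2$-complete, and in particular undecidable:
\begin{enumerate}[label=(\arabic*)]
\item given a word $\bw$, decide whether $M(\bw)$ is finitely related;
\item given the table of a finite semigroup, decide whether it is finitely related;
\item given the tables of a finite algebra with finitely many operations, decide whether it is finitely related.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop_reduction}, $\mathrm{Fin}$ reduces to (1). Clearly (1) reduces to (2), and (2) reduces to (3). It remains to see that (3) is $\Sigma^0_2$. Given a finite algebra and numbers $N$ and $n$, we can compute its $n$-ary term functions by closing the projections under the basic operations. We can therefore decide whether every $N$-local $n$-ary operation is a term function. By \eqref{eqn_local}, the algebra is finitely related if and only if there exists $N$ such that this holds for all $n$.
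\end{proof}

\begin{corollary}\label{cor_nobound}
Neither the set of words $\bw$ for which $M(\bw)$ is finitely related nor its complement is recursively enumerable. There is no computable function $g$ such that the term functions of every finitely related monoid $M(\bw)$ are determined by relations of arity at most $g(|M(\bw)|)$.
\end{corollary}
\begin{proof}
The first statement follows from Proposition~\ref{prop_reduction}(iii). If such a function $g$ existed, then $M(\bw)$ would be non-finitely related exactly when some $g(|M(\bw)|)$-local operation on it is not a term function. Searching for such an operation would enumerate the words $\bw$ for which $M(\bw)$ is non-finitely related.
\end{proof}

So no effective list of algorithmically checkable sufficient conditions can account for all non-finitely related words, or for all finitely related ones. Proposition~\ref{prop_reduction} and Theorem~\ref{thm_variety} also give the following strengthening of Theorem~\ref{thm_product}.

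\begin{corollary}\label{cor_productundecidable}
There is no algorithm that, given two finitely related finite semigroups, decides whether their direct product is finitely related.
\end{corollary}

In the words $\bw_e$, both the number of letters and the number of occurrences of each letter grow with the machine. We do not know whether either has to grow.

\begin{problem}
Is finite relatedness of $M(\bw)$ decidable for words $\bw$ in two letters? Is it decidable for $2$-limited words?
\end{problem}

\end{document}
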